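\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\eps}{\varepsilon}

\title{Stability of the Kruskal--Katona theorem for every cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Serra and Vena showed that an extremal family for the Kruskal--Katona theorem on $n$ points becomes an initial segment of the colex order after $O(\log\log n)$ shadows. We treat arbitrary families, of every cardinality and uniformity. If the shadow of a family on $n$ points exceeds the minimum by $e$, then replacing at most $n^{\log_2\log_2 n+O(1)}(e+1)$ of its sets turns it into an initial segment. The exponent is best possible up to the $O(1)$ term. If an additive error $2^{\eps n}$ is allowed, the factor drops to $O_\eps(n)$.

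For families of at least $\binom{2k}{k}$ sets of size $k$ we deduce a stability theorem that is uniform in $k$ and in the cardinality. Its optimal modulus is $\delta^{\Theta(1/\log\log(1/\delta))}$, so no power law holds. We also prove linear stability for the full biased edge isoperimetric inequality of Ellis, Keller and Lifshitz. In all these results the iterated logarithm comes from the growth of the hypotenusal numbers.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{shadow} $\Delta(S)$ of a finite family $S$ of $k$--sets consists of the $(k-1)$--subsets of its members. The Kruskal--Katona theorem determines how small it can be. Write a positive integer $m$ in its $k$--binomial decomposition $m=\sum_{i=0}^t\binom{a_i}{k-i}$, where $a_0>\dots>a_t\ge k-t\ge1$, and put
\[
\partial_k(m)=\sum_{i=0}^t\binom{a_i}{k-i-1},\qquad \partial_k(0)=0 .
\]
We write $\oplus$ for the symmetric difference. In the \emph{colex order}, $A$ precedes $B$ if $\max(A\oplus B)\in B$. A \emph{colex family} is an initial segment of this order on the $k$--sets, for some linear order of the points. Each \emph{clique} $\binom Wk$ is a colex family.

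\begin{theorem}[Kruskal \cite{Kr}, Katona \cite{Ka}]\label{thm:kk}
Every family $S$ of $k$--sets satisfies $|\Delta(S)|\ge\partial_k(|S|)$, with equality for colex families.
\end{theorem}

The stability problem asks to compare the two quantities
\[
\exc(S)=|\Delta(S)|-\partial_k(|S|),\qquad
\dist(S)=\min\{|S\setminus I| : I\text{ a colex family},\ |I|=|S|\}.
\]
Note that $\dist(S)\le|S\oplus I|$ for a colex family $I$ of any size.

Already the \emph{extremal} families, those with $\exc(S)=0$, are intricate. F\"uredi and Griggs \cite{FG} and M\"ors \cite{Mo} found the cardinalities for which all of them are colex families. Serra and Vena characterized them in \cite{SV1}. In \cite{SV2} they introduced the \emph{hypotenusal process}, and used its doubly exponential growth to prove that $O(\log\log n)$ shadows take an extremal family on $n$ points to a colex family.

For positive excess, Keevash \cite{Ke} proved stability for fixed $k$, taking as benchmark the weaker bound of Lov\'asz: $|\Delta(S)|\ge\binom{x}{k-1}$ when $|S|=\binom xk$ with $x\ge k$ real. Keevash and Long \cite{KL} proved for all $k$ and $0<\delta<1$ that if $|\Delta(S)|\le(1+10^{-9}\delta/x)\binom x{k-1}$, then $|S\oplus\binom Wk|\le\delta\binom{|W|-1}{k-1}$ for some set $W$. For small $\delta$, this hypothesis can hold only when $|S|$ is close to the size of a clique. Elsewhere the exact function $\partial_k$ is needed, and it is irregular: a rescaling of it converges to the nowhere differentiable Takagi function \cite{FMRT}. Other results compare the family with a single coordinate. O'Donnell and Wimmer \cite{OW} find a coordinate correlated with a dense family of small shadow, and Frankl and Kupavskii \cite{FK} give sharp bounds in terms of diversity; see also Huang and Kupavskii \cite{HK}.

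For the edge isoperimetric inequality in the cube, Ellis, Keller and Lifshitz \cite{EKL1} proved stability for every cardinality, with distance at most an absolute constant times the excess. We know of no earlier result of this kind for Theorem~\ref{thm:kk}. This paper supplies one and determines the factor that it must contain.

\subsection{Summary of the results}

Throughout, $\log$ is to base $2$ and $C$ denotes a sufficiently large absolute constant. The ground set is arbitrary unless it is specified.

\begin{theorem}[Linear stability]\label{thm:main}
Let $n,h$ be positive integers with $\rho=n/h\ge4$. For every $k$, every family $S$ of at most $\binom nk$ sets of size $k$ satisfies
\begin{equation}\label{eq:main}
\dist(S)\le n\,\rho^{\log\log\rho+C}\left(\exc(S)+\rho^{3h}\right).
\end{equation}
Conversely, whenever $\rho\ge C$ there is such a family, for some $k$, with
$\dist(S)\ge n\,\rho^{\log\log\rho-C}(\exc(S)+\rho^{3h})$.
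\end{theorem}

Taking $h=1$, or taking $h$ to be a small constant fraction of $n$, gives the two main cases.

\begin{corollary}
Let $S$ be a family of at most $\binom nk$ sets of size $k$, where $n\ge4$. Then
\begin{enumerate}
\item $\dist(S)\le n^{\log\log n+C}(\exc(S)+1)$, and for large $n$ the exponent cannot be lowered to $\log\log n-C$;
\item $\dist(S)\le C_\eps\,(n\exc(S)+2^{\eps n})$ for every $\eps>0$, where $C_\eps$ depends only on $\eps$.
\end{enumerate}
\end{corollary}

When $k\le n/2$, doubling the size of a family changes the optimal ratio $|\Delta(S)|/|S|$ by a factor $1+O(1/k)$. It is therefore natural to measure the excess in units of $\partial_k(|S|)/k$. In these units there is a single modulus of stability for all $k$.

\begin{theorem}[Uniform stability]\label{thm:uniform}
There is an absolute $\delta_0>0$ with the following property. Let $k\ge2$ and $0<\delta\le\delta_0$, and let $S$ be a family of $m\ge\binom{2k}k$ sets of size $k$ with $\exc(S)+1\le\frac\delta k\,\partial_k(m)$. Then
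\[
\dist(S)\le\delta^{1/(9\log\log(1/\delta))}\,m .
\]
For arbitrarily small $\delta$ there are such families with $\dist(S)\ge\delta^{3/\log\log(1/\delta)}\,m$.
\end{theorem}

Some lower bound on $m$ is needed: for $k\ge3$, two disjoint cliques on $k+1$ points each have excess $2$ in total and distance $m/2$. Theorem~\ref{thm:main} says nothing when $k$ is fixed and $n$ is large. That range of Theorem~\ref{thm:uniform} comes from the next result, a linear form of Keevash's theorem whose constant does not depend on $k$.

\begin{theorem}[Sparse families]\label{thm:sparse}
Let $k\ge2$, let $S$ be a family of $m\ge\binom{2k}k$ sets of size $k$, and let $n$ be least with $m\le\binom nk$. If $\exc(S)\le\frac\delta k\,\partial_k(m)$, then $|S\oplus\binom Wk|\le C(\delta+k/n)\,m$ for some set $W$.
\end{theorem}

Finally, let $\mu_p$ be the $p$--biased product measure on $\{0,1\}^{\mathbb N}$. Let $\Inf_p(F)$ be the total influence of $F$, that is, the sum over $i$ of the probability that flipping coordinate $i$ changes membership in $F$. A \emph{lexicographic family} is an up-set of the lexicographic order on $\{0,1\}^{\mathbb N}$. There is one of each measure, unique up to a null set. Answering a question of Kalai, Ellis, Keller and Lifshitz \cite{EKL2} proved that lexicographic families minimize $\Inf_p$ among increasing families of given measure. They also proved stability near subcubes. We obtain stability for every measure.

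\begin{theorem}[Biased cube]\label{thm:biased}
Let $0<p<1$ and $\rho=2/\min(p,1-p)$. Let $F$ be an increasing family depending on finitely many coordinates, and let $L$ be a lexicographic family with $\mu_p(L)=\mu_p(F)$. Then some family $L'$, obtained from $L$ by an injective relabelling of the coordinates, satisfies
\[
\mu_p(F\oplus L')\le\rho^{\log\log\rho+C}\left(\Inf_p(F)-\Inf_p(L)\right).
\]
For all small $p$, the exponent cannot be lowered to $\log\log\rho-C$.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects basic facts. In Section~\ref{sec:hyp} we adapt the hypotenusal process of \cite{SV2} to bound $\partial_k(a)+\partial_k(b)-\partial_k(a+b)$ from below. In Section~\ref{sec:support} we use this bound to locate the support of a family with small excess. There we follow the idea of Keevash and Long \cite{KL} of undoing compressions one at a time, while a local estimate stops the error from accumulating. Section~\ref{sec:main} proves \eqref{eq:main} by alternately restricting to the support and dualizing. Section~\ref{sec:sparse} proves the upper bounds in Theorems~\ref{thm:uniform} and~\ref{thm:sparse}, and Section~\ref{sec:sharp} gives the constructions for Theorems~\ref{thm:main} and~\ref{thm:uniform}. Theorem~\ref{thm:biased} is proved in Section~\ref{sec:biased}.

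\section{The shadow function, pairs and compressions}\label{sec:prelim}

Parts (i)--(iii) of the first lemma are classical.

\begin{lemma}\label{lem:num}
Let $x\ge k\ge1$ and $a,b,m\ge0$ be integers, with $k\ge2$ wherever $\partial_{k-1}$ appears.
\begin{enumerate}
\item If $b\le\binom x{k-1}$, then $\partial_k\big(\binom xk+b\big)=\binom x{k-1}+\partial_{k-1}(b)$.
\item The function $\partial_k$ is nondecreasing and subadditive, and $\partial_{k-1}\le\partial_k$.
\item $\partial_k(a+b)\le\max(\partial_k(a),b)+\partial_{k-1}(b)$.
\item If $m\le\binom xk$, then $(x-k+1)\partial_k(m)\ge km$. If $m\ge\binom xk$, then $(x-k)\partial_k(m)\le km$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition. Monotonicity is clear, and subadditivity is Theorem~\ref{thm:kk} for two colex families on disjoint sets. Together with (i) for large $x$, it gives $\partial_{k-1}\le\partial_k$. For (iii), apply Theorem~\ref{thm:kk} to the first $a$ sets of size $k$ together with the first $b$ sets of size $k-1$, the latter extended by a common new point.

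The first half of (iv) is double counting inside $[x]$. We prove the second half by induction on $k$, the case $k=1$ being clear. We may take $x$ maximal, so $m=\binom xk+b$ with $b<\binom x{k-1}$. Put $r=x-k$. If $b>0$, choose $0\le s\le r$ with $\binom{k-1+s}{k-1}\le b<\binom{k+s}{k-1}$. By induction $s\,\partial_{k-1}(b)\le(k-1)b$, while
\[
(r-s)\partial_{k-1}(b)\le(r-s)\binom{k+s}{k-2}\le\sum_{t=s}^{r-1}\binom{k+t}{k-2}\le\binom x{k-1}.
\]
So (i) gives $r\partial_k(m)\le(r+1)\binom x{k-1}+(k-1)b\le km$, which also holds for $b=0$.
\end{proof}

Let $S[W]$ denote the members of $S$ contained in $W$. The \emph{link} of a point $v$ is $\{A\setminus\{v\}:v\in A\in S\}$, and its size is the \emph{degree} $d_S(v)$. The argument for part (i) below is that of \cite[Lemma 3.2]{KL}.

\begin{lemma}\label{lem:fam}
Let $S$ be a family of $m$ sets of size $k\ge2$, and let $e\ge\exc(S)$ be an integer.
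\begin{enumerate}
\item If $y=|S\setminus S[W]|$, then at least $\partial_{k-1}(y)$ members of $\Delta(S)$ are not contained in $W$.
\item Every link has excess at most $e$.
\item Every degree $d$ satisfies $d\le e+\partial_k(m-d+e+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Group the members of $S\setminus S[W]$ by their largest point $v$ outside $W$. A group of size $y_v$ has at least $\partial_{k-1}(y_v)$ shadow sets containing $v$, and different groups give different sets. Subadditivity proves (i).

A link $L$ of size $d$ satisfies $|\Delta(S)|\ge\max(\partial_k(m-d),d)+|\Delta(L)|$. With Lemma~\ref{lem:num}(iii) this proves (ii). If (iii) failed, then Lemma~\ref{lem:num}(iii) with $b=d-e-1$ would give $\partial_k(m)\le d-e-1+\partial_{k-1}(d)\le|\Delta(S)|-e-1$, a contradiction.
\end{proof}

\paragraph{Pairs and duality.}
For $1\le k\le|V|$, a \emph{$k$--pair} on $V$ is a pair $P=(S,T)$ with $S\subseteq\binom Vk$ and $\Delta(S)\subseteq T\subseteq\binom V{k-1}$. A $k$--pair with sizes $f\le\binom{|V|}k$ and $g\le\binom{|V|}{k-1}$ exists if and only if $\partial_k(f)\le g$. The \emph{dual} of $P$ is the $(|V|-k+1)$--pair given by
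\[
S^*=\{V\setminus B:B\in\tbinom V{k-1}\setminus T\},\qquad T^*=\{V\setminus A:A\in\tbinom Vk\setminus S\}.
\]
Duality is an involution. It takes initial segments to initial segments, because complementation reverses the colex order.

\paragraph{Compressions.}
Let $X,Y$ be disjoint nonempty sets of equal size. The $(X,Y)$--compression of $S$ \emph{moves} each $A\in S$ with $A\cap(X\cup Y)=X$ to $(A\setminus X)\cup Y$, unless that set is already in $S$.

\begin{theorem}[Daykin \cite{Da}; see {\cite[Theorem 3.3]{KL}}]\label{thm:daykin}
For every $S\subseteq\binom Vk$ there is a sequence $S=S_0,S_1,\dots,S_\ell$ of families on $V$ such that $S_\ell$ is a colex family, each $S_i$ is a compression of $S_{i-1}$, and $|\Delta(S_i)|\le|\Delta(S_{i-1})|$.
\end{theorem}

\paragraph{Conventions for Sections~\ref{sec:hyp}--\ref{sec:main}.}
Fix $n,h,\rho$ as in Theorem~\ref{thm:main}, and put
\[
\Lambda=n\rho^{\log\log\rho},\qquad D=\binom{n+h}h\le(\mathrm e(\rho+1))^h\le\rho^{2h}.
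\]
We write $A\lesssim B$ if $A\le\rho^cB$ for an absolute constant $c$, and $O^*(B)$ for a quantity whose absolute value is $\lesssim B$. Subadditivity and Lemma~\ref{lem:num}(iv) with $x=j+h$ give
\begin{equation}\label{eq:lip}
|\partial_j(a)-\partial_j(b)|\le\partial_j(|a-b|)\le\rho\,(|a-b|+D)\qquad(1\le j\le n).
\end{equation}

\section{Hypotenusal process and strict subadditivity}\label{sec:hyp}

Put $Q(l,r)=\binom{l+r}l$, with $Q(l,-1)=0$. For $l\ge1$ and $r\ge0$ we have
\[
Q(l,r)=Q(l-1,r)+Q(l,r-1),\qquad \partial_l(Q(l,r))=Q(l-1,r+1)=\tfrac l{r+1}Q(l,r).
\]
A \emph{configuration} consists of integers $k\ge1$, $r\ge0$ and $w$ \emph{balls} with \emph{levels} $l_0,\dots,l_{w-1}\ge k$. Its \emph{mass} and its \emph{surplus} are, respectively,
\[
M=\sum_iQ(l_i,r)\qquad\text{and}\qquad\sum_iQ(l_i-1,r+1)-\partial_k(M).
\]
The step in (ii) below is our version of one iteration of the process of \cite{SV2}.

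\begin{lemma}\label{lem:step}
\begin{enumerate}
\item Lowering a level to a value that is at least $k$ does not increase the surplus.
\item Suppose that $r\ge1$, $w<k$ and $M<Q(k,r+1)$. Replace ball $i$ by balls of levels $k-i+1,\dots,l_i$, for each $i$, and replace $(k,r)$ by $(k-w,r-1)$. This \emph{step} preserves the surplus.
\end{enumerate}
\end{lemma}

\begin{proof}
Lowering $l$ to $l-1$ reduces the sum in the surplus by $Q(l-1,r)$. It reduces $\partial_k(M)$ by at most $\partial_l(Q(l,r-1))\le Q(l-1,r)$. This proves (i).

For (ii), write $Q(l_i,r)=Q(k-i,r)+\sum_{l=k-i+1}^{l_i}Q(l,r-1)$. Then $M=\sum_{i<w}Q(k-i,r)+M'$, where $M'$ is the new mass. As $Q(k,r+1)=\sum_{i<w}Q(k-i,r)+Q(k-w,r+1)$, we have $M'<Q(k-w,r+1)$. So $w$ applications of Lemma~\ref{lem:num}(i) give
\[
\partial_k(M)=\sum_{i<w}Q(k-i-1,r+1)+\partial_{k-w}(M').
\]
Finally, $Q(l_i-1,r+1)-Q(k-i-1,r+1)=\sum_{l=k-i+1}^{l_i}Q(l-1,r)$.
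\end{proof}

\begin{lemma}\label{lem:drop}
Let $j>h$, $r_0\ge h$ and $j+r_0\le n$, and put $Q=Q(j,r_0)$. Then $Q\lesssim\Lambda\,(\partial_j(Q)-\partial_{j-1}(Q))$.
\end{lemma}

\begin{proof}
Consider configurations with $k+r<n$ whose $w\ge1$ balls all have level $k+g$, where $g\in\{1,2\}$. The difference $\partial_j(Q)-\partial_{j-1}(Q)$ is the surplus for $(k,r,w,g)=(j-1,r_0,1,1)$.

Call such a configuration \emph{terminal} if $r=0$ or $M\ge Q(k,r+1)$. A terminal configuration has surplus at least $Q(k,r+1)/n$. Indeed, if $r=0$, the surplus is $w(k+g)-\partial_k(w)\ge1$. If $M\ge Q(k,r+1)$, then by Lemma~\ref{lem:num}(iv) it is at least $\frac{k+g}{r+1}M-\frac k{r+1}M\ge M/n$.

In a non-terminal configuration, $wQ(k+1,r)<Q(k,r+1)=\frac{k+1}{r+1}Q(k+1,r)$, so
\begin{equation}\label{eq:w}
w(r+1)\le k.
\end{equation}
Perform a step, and lower all the levels to $k-w+2$. The result has $g=2$ and $\binom w2+gw$ balls (with the old value of $g$), and its surplus is no larger. Since $wr\le k-w$, the quantity $Q(k,r+1)$ is multiplied by
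\begin{equation}\label{eq:loss}
\frac{Q(k-w,r)}{Q(k,r+1)}\ge\frac{r+1}{k+r+1}\Big(1+\frac r{k-w}\Big)^{-w}\ge\frac{r+1}{\mathrm en}.
\end{equation}

Repeat this until a terminal configuration is reached, after $T$ steps say. The numbers of balls are $w_0=w_1=1$, followed by $w_{t+1}=w_t(w_t+3)/2$. Thus $w_3=5$ and $w_t\ge2^{2^{t-3}+1}$ for $t\ge3$. At time $t$ we have $r+1=r_0+1-t\ge(r_0+1)/(t+1)\ge h/(t+1)$. So \eqref{eq:w} gives $w_t\le(t+1)\rho$ for $t<T$, and hence $T\le\log\log\rho+O(1)$. By \eqref{eq:loss}, the whole process divides $Q(k,r+1)$ by at most $\mathrm e^TT!\,\rho^T\lesssim\rho^{\log\log\rho}$. Its initial value is $\frac j{r_0+1}Q\ge Q/\rho$, and the lemma follows.
\end{proof}

Put $\sigma_j(a,b)=\partial_j(a)+\partial_j(b)-\partial_j(a+b)\ge0$.

\begin{proposition}[Strict subadditivity]\label{prop:sub}
\begin{enumerate}
\item If $1\le j\le n$ and $\min(a,b)\le\binom nj$, then $\min(a,b)\lesssim\Lambda\sigma_j(a,b)+D$.
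\item Let $1\le j<x\le n$, $N=\binom xj$ and $a+b\le N$. Then
\[
\sigma^*=\partial_j(N-a)+\partial_j(N-b)-\partial_j(N)-\partial_j(N-a-b)
\]
is nonnegative, and $\min(a,b)\lesssim\Lambda(\sigma^*+D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Assume $a\ge b\ge1$. If $j\le h$ then $b\le D$, so let $j>h$. For $x\ge j$ and $g\le\binom x{j-1}$, parts (i) and (iii) of Lemma~\ref{lem:num} give $\sigma_j(\binom xj+g,b)\ge\sigma_j(\binom xj,b)$. Iterating, we see that $\sigma_j$ does not increase when an argument is replaced by a smaller number of the form $\binom xj$ with $x\ge j$.

Let $y\le n$ be maximal with $\binom yj\le b$. Let $z\in[j,y]$ be maximal with $Q:=\binom zj\le\binom y{j-1}$. By Lemma~\ref{lem:num}(i),
\[
\sigma_j(a,b)\ge\sigma_j\big(\tbinom yj,Q\big)=\partial_j(Q)-\partial_{j-1}(Q).
\]
We have $b<\binom{y+1}j\le\rho\binom y{j-1}$ and $\binom{z+1}j>\min(b,\binom y{j-1})$, so $b\le\rho\binom{z+1}j$. If $z-j<h$, this is at most $\rho D$. Otherwise it is at most $\rho^2Q$, and Lemma~\ref{lem:drop} applies.

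(ii) Put $i=x-j+1\in[2,n]$ and $\lambda(t)=\max\{u:\partial_i(u)\le t\}$. For $0\le t\le N$ we have $\lambda(t)\le\binom xi$, and duality of pairs on $[x]$ gives $\lambda(t)=\partial_j(N)-\partial_j(N-t)$. Let $u=\lambda(a)$ and $v=\lambda(b)$. Then $\sigma^*=\lambda(a+b)-u-v$, which is nonnegative by subadditivity. Moreover
\[
\partial_i(u)+\partial_i(v)\le a+b<\partial_i(u+v+\sigma^*+1),
\]
so $\sigma_i(u,v)\lesssim\sigma^*+D$ by \eqref{eq:lip}. Part (i) gives $\min(u,v)\lesssim\Lambda(\sigma^*+D)$. Finally $a<\partial_i(u+1)\lesssim u+D$, and similarly $b\lesssim v+D$.
\end{proof}

\section{Locating the support}\label{sec:support}

To a cardinality $1\le m\le\binom nk$ we attach \emph{parameters} $x,\gamma,N$ by
\[
\binom xk\le m<\binom{x+1}k,\qquad\gamma=m-\binom xk,\qquad N=\binom{x-1}{k-1}.
\]
If $\min(k,x-k)\le h+2$, then $m<\binom{x+1}k\le\rho^3D$. Otherwise we call $m$ \emph{large}, and then
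\begin{equation}\label{eq:large}
m<\frac{x(x+1)}{k(x+1-k)}\,N\le\rho^2N .
\end{equation}
We first show that there are gaps in the possible numbers of members lying outside a given set.

\begin{lemma}\label{lem:gap}
Let $S$ be a family of $k$--sets whose size has parameters $x,\gamma,N$, where $2\le k<x\le n$. Let $W$ be any set, and suppose that $y=|S\setminus S[W]|\le\max(\gamma,N)$. Then $\exc(S[W])\le\exc(S)$, and $y$ is within $O^*(\Lambda(\exc(S)+D))$ of one of the numbers $0$, $\gamma$, $\max(\gamma,N)$.
\end{lemma}

\begin{proof}
Let $m=|S|$. By Lemma~\ref{lem:fam}(i), $\exc(S)\ge\exc(S[W])+\Gamma$, where $\Gamma=\partial_k(m-y)+\partial_{k-1}(y)-\partial_k(m)$. We evaluate $\Gamma$ by Lemma~\ref{lem:num}(i). If $y\le\gamma$, then
\begin{equation}\label{eq:gamma}
\partial_k(m-y)+\partial_{k-1}(y)-\partial_k(m)=\sigma_{k-1}(y,\gamma-y).
\end{equation}
If $\gamma<y\le N$, put $a=y-\gamma$ and $b=N-y$. Then $m-y=\binom{x-1}k+(N-a)$, and
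\[
\Gamma=\partial_{k-1}(N-a)+\partial_{k-1}(N-b)-\partial_{k-1}(N)-\partial_{k-1}(N-a-b).
\]
The two parts of Proposition~\ref{prop:sub} settle the two cases.
\end{proof}

\begin{proposition}\label{prop:support}
Let $S\subseteq\binom Vk$ have size $m\le\binom nk$, let $w\le|V|$, and put
\[
E=\Lambda(\exc(S)+D)+\max\big(0,m-\tbinom wk\big).
\]
Then some $W\subseteq V$ of size $w$ satisfies $|S\setminus S[W]|\lesssim E$.
\end{proposition}

\begin{proof}
We may assume that $m$ is large. Put $e=\exc(S)$ and $y(T)=\min_{|W|=w}|T\setminus T[W]|$. Take the sequence of Theorem~\ref{thm:daykin}. All its families have size $m$ and excess at most $e$.

\medskip\noindent\emph{Claim. If $T=S_{i-1}$, $T'=S_i$ and $\eta=y(T')+E$, then $y(T)\lesssim\eta$.}

\medskip
Let $T'$ be the $(X,Y)$--compression of $T$, and let $W$ attain $y(T')$. If $X\subseteq W$ or $Y\not\subseteq W$, then no set is moved from outside $\binom Wk$ into it, and $y(T)\le y(T')$. So assume that $Y\subseteq W$, and take $v\in X\setminus W$. Every moved set contains $v$, and at most $\eta$ unmoved sets do. In particular, $y(T)\le\eta+d_T(v)$.

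\medskip\noindent\emph{Case 1: $|X|\ge2$.} Take $u\in X\setminus\{v\}$, and let $L$ be the link of $v$ in $T$. The members of $L$ avoiding $u$ come from unmoved sets, so there are at most $\eta$ of them. Lemma~\ref{lem:fam}(ii) gives $\exc(L)\le e$. Then Lemma~\ref{lem:fam}(iii) for $L$ and \eqref{eq:lip} give $d_L(u)\lesssim\eta$. Hence $d_T(v)=|L|\lesssim\eta$.

\medskip\noindent\emph{Case 2: $X=\{v\}$ and $Y=\{u\}$.} Let $a\ge b$ be the degrees in $T$ of $u$ and $v$, in some order. The number of members not contained in $W\cup\{v\}$ is the same for $T$ and $T'$. Removing the point of degree $b$ from $W\cup\{v\}$ shows that $y(T)\le\eta+b$. So it suffices to prove $b\lesssim\eta$.

At most $\eta$ members of $T$ contain both $u$ and $v$. The compression preserves the number of members meeting $\{u,v\}$, and $d_{T'}(v)\le\eta$. Therefore
\begin{equation}\label{eq:du}
d_{T'}(u)\ge a+b-2\eta .
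\end{equation}
We next show that either $b\lesssim\eta$ or
\begin{equation}\label{eq:ab}
a\ge N-O^*(E)\qquad\text{and}\qquad b\ge\gamma-O^*(E).
\end{equation}
Apply Lemma~\ref{lem:gap} to the deletion from $T$ of the point of degree $b$. If $b\lesssim E$, or if $b\ge\max(\gamma,N)-O^*(E)$, there is nothing to prove. In the remaining case $b\le\max(\gamma,N)$ and $b=\gamma+O^*(E)$, and the family $T^-$ left after the deletion has excess at most $e$. Its parameters are $(x,\gamma-b,N)$ if $b\le\gamma$, and $(x-1,N-(b-\gamma),\binom{x-2}{k-1})$ if $b>\gamma$. In both cases Lemma~\ref{lem:gap} shows that each degree in $T^-$ is either $O^*(E)$ or at least $N-O^*(E)$. The other point of $\{u,v\}$ has degree between $a-\eta$ and $a$ in $T^-$. So either $b\le a\lesssim\eta$, or \eqref{eq:ab} holds.

If \eqref{eq:ab} holds, then \eqref{eq:du} gives $m-d_{T'}(u)\le\binom{x-1}k+O^*(\eta)$. By Lemma~\ref{lem:fam}(iii) and \eqref{eq:lip}, $d_{T'}(u)\le N+O^*(\eta)$. Using \eqref{eq:du} and \eqref{eq:ab} once more, we get $b\lesssim\eta$. The claim is proved.

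\medskip
By the claim and Lemma~\ref{lem:gap}, there is $K=\rho^{O(1)}\ge1$ such that the numbers $y_i=y(S_i)$ satisfy
\[
y_{i-1}\le K(y_i+E),\qquad y_i\in[0,KE]\cup[\gamma-KE,\gamma+KE]\cup[N-KE,\infty).
\]
Put $\theta=KE$ if $\gamma>4K^2E$, and $\theta=5K^2E$ otherwise. If $N\le KE+2K\theta$, then $m\lesssim E$ by \eqref{eq:large} and we are done. If not, no $y_i$ lies in $(\theta,2K\theta]$. Then $y_i\le\theta$ implies $y_{i-1}\le2K\theta$, and hence $y_{i-1}\le\theta$. The colex family has $y_\ell\le E\le\theta$, so $y_0\le\theta\lesssim E$.
\end{proof}

\section{Duality and proof of Theorem~\ref{thm:main}}\label{sec:main}

The excess is not invariant under duality, so we replace it by a quantity that is. The \emph{slack} $s(P)$ of a $k$--pair $P=(S,T)$ on $V$ is the largest $s$ for which some $k$--pair on $V$ has sizes $|S|+s$ and $|T|-s$. Thus
\begin{equation}\label{eq:slack}
s+\partial_k(|S|+s)\le|T|\le s+\partial_k(|S|+s+1)\qquad\text{for } s=s(P),
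\end{equation}
where the second inequality is asserted when $|S|<\binom{|V|}k$. To see it, note that $|S|+s=\binom{|V|}k$ would force $|T|-s=\binom{|V|}{k-1}$, and so $s=0$. Hence $|S|+s+1\le\binom{|V|}k$, and the maximality of $s$ applies.

Let $d(P)$ be the minimum of $|S\oplus I|+|T\oplus J|$, where $I\subseteq\binom Vk$ and $J\subseteq\binom V{k-1}$ are colex initial segments, of any sizes, for one and the same order on $V$. Both $s(P)$ and $d(P)$ are invariant under duality.

\begin{proposition}\label{prop:pair}
Every pair $P$ on a set $V$ of size $v\le n$ satisfies $d(P)\le\rho^{c}\Lambda\,(s(P)+vD)$, where $c$ is an absolute constant.
\end{proposition}

\begin{proof}
We use induction on $v$; the implied constants below do not depend on $c$. If $|S|>\binom{v-1}k$, then $|T|\ge\binom{v-1}{k-1}$, and so $|S^*|\le\binom{v-1}{v-k+1}$. Passing to the dual if necessary, we may therefore assume that $m=|S|\le\binom{v-1}k$.

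Put $s=s(P)$, $E=\Lambda(s+D)$ and $m'=m+s+1\le\binom vk$. Let $x,\gamma$ be the parameters of $m'$. By \eqref{eq:slack} and \eqref{eq:lip}, $\exc(S)\lesssim s+D$. So by Proposition~\ref{prop:support} there is $K=\rho^{O(1)}\ge1$ such that, whenever $w\le v$ and $m\le\binom wk$, some $w$--set contains all but $KE$ members of $S$.

\medskip\noindent\emph{Case 1: $\gamma\le2KE$.} This includes $k=1$ and $k=v$, where $\gamma=0$, and so it covers the base of the induction. Here $m=\binom xk+O^*(E)$. Proposition~\ref{prop:support} with $w=x$ gives a set $W$ with $|S\oplus\binom Wk|\lesssim E$. By \eqref{eq:lip} and \eqref{eq:slack},
\[
|T[W]|\ge\partial_k(|S[W]|)\ge\tbinom x{k-1}-O^*(E),\qquad|T|\le\tbinom x{k-1}+O^*(E).
\]
Hence $|T\oplus\binom W{k-1}|\lesssim E$, and $d(P)\lesssim E$.

\medskip\noindent\emph{Case 2: $\gamma>2KE$.} Now $\gamma>s+1$, so $\binom xk<m\le\binom{v-1}k$ and $x+1<v$. Choose $W$ of size $x+1$ with $y=|S\setminus S[W]|\le KE\le\gamma/2$. Let $P'=(S[W],T[W])$, a $k$--pair on $W$, and put
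\[
s'=s(P'),\qquad z=|T\setminus T[W]|,\qquad G=z+\partial_k(m'-y)-\partial_k(m').
\]
Lemma~\ref{lem:fam}(i) and the identity \eqref{eq:gamma} for $m'$ give $G\ge\sigma_{k-1}(y,\gamma-y)\ge0$. Thus $y\lesssim\Lambda G+D$ by Proposition~\ref{prop:sub}(i), and also $z\le G+\partial_k(y)\lesssim\Lambda G+D$.

The quantity $G$ is paid for by a drop in the slack. By \eqref{eq:slack} for $P'$ and for $P$,
\[
s'+\partial_k(m-y+s')\le|T|-z\le s+\partial_k(m-y+s+1)-G .
\]
This forces $s'\le s$, and then $G\lesssim s-s'+D$ by \eqref{eq:lip}. Placing $V\setminus W$ at the end of an optimal order for $P'$, we obtain
\[
d(P)\le d(P')+y+z\le d(P')+O^*\big(\Lambda(s-s'+D)\big).
\]
As $|W|<v$, the induction closes once $c$ is large enough for the implied constants of both cases.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Put $E=\Lambda(\exc(S)+D)$. We may assume that $|S|$ is large and that the ground set has at least $n$ points. Proposition~\ref{prop:support} gives an $n$--set $W$ with $y=|S\setminus S[W]|\lesssim E$. If $y>N$, then $\dist(S)\le|S|\lesssim E$ by \eqref{eq:large}. Otherwise $\exc(S[W])\le\exc(S)$ by Lemma~\ref{lem:gap}, so the pair $P=(S[W],\Delta(S[W]))$ on $W$ has slack at most $\exc(S)$. By Proposition~\ref{prop:pair},
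\[
\dist(S)\le y+d(P)\lesssim\Lambda(\exc(S)+nD).
\]
Finally $n=h\rho\le\rho^h$, so $nD\le\rho^{3h}$.
\end{proof}

\section{Sparse families and proofs of Theorems~\ref{thm:uniform} and~\ref{thm:sparse}}\label{sec:sparse}

In this section $n\ge2k$ is least with $m\le\binom nk$, we put $p=k/n$, and all implied constants are absolute. Then
\begin{equation}\label{eq:p}
m\ge\tfrac12\tbinom nk\ge\tfrac12p^{-k},\qquad\partial_k(m)\le\tbinom n{k-1}\le4pm .
\end{equation}
For a family $S$ of size $m$, let $\eps(S)=\min_W|S\oplus\binom Wk|/m$, where $W$ may have any size.

\begin{lemma}\label{lem:local}
There is an absolute $\eps_0>0$ such that, in the setting of Theorem~\ref{thm:sparse}, if $\eps(S),\delta,p\le\eps_0$ then $\eps(S)=O(\delta+p)$.
\end{lemma}

\begin{proof}
Let $W$ attain $\eps=\eps(S)$, and put $w=|W|$, $M=\binom wk$ and $M'=\binom w{k-1}$. Write
\[
|S[W]|=(1-\zeta)M,\quad|S\setminus S[W]|=\xi M,\quad|\Delta(S[W])|=(1-\eta)M',\quad\beta=k(\zeta-\eta).
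\]
Then $\zeta+\xi=\Theta(\eps)$. Since $M\ge0.9\binom{n-1}k$, we have $w\ge0.9(n-1)$.

\medskip\noindent\emph{Estimates for the shadow function.} Let $j\in\{k-1,k\}$ and $\theta\in[\frac12,2]$, and let $a$ be least with $\binom aj\ge\theta\binom wj$. Then $a\ge w/2$. The numbers $\ln\frac{a-i}{w-i}$, for $0\le i<j$, agree up to factors $1+O(p)$, and their sum is $\ln\theta+O(p)$. Hence
\[
a-j+1=\theta^{1/j}(w-j+1)(1+O(p/k)).
\]
As $1/n=p/k$, Lemma~\ref{lem:num}(iv) yields, for integer arguments,
\begin{equation}\label{eq:est1}
\partial_k(\theta M)=\theta^{1-1/k}M'\,(1+O(p/k)).
\end{equation}
Now take $j=k-1$ and $\theta=\frac23$, and use $(1-\frac1k)(\frac32)^{1/(k-1)}\ge1-\frac{0.6}k$. The same lemma yields
\begin{equation}\label{eq:est2}
\partial_{k-1}(t)\ge t\,\frac{M'}M\Big(1-\frac{0.6+O(p)}k\Big)\qquad\text{for }t\le\tfrac23M'.
\end{equation}

\noindent\emph{Sets outside $W$.} Let $v\notin W$. By the optimality of $W$, at most $M'/2$ members of the link of $v$ lie inside $W$. The others belong to $\Delta(S)\setminus\Delta(S[W])$, which has size $O(\eps+\delta+p)M'$ by \eqref{eq:est1}. So $d_S(v)\le\frac23M'$. Group the sets as in the proof of Lemma~\ref{lem:fam}(i), and apply \eqref{eq:est2} to each group. This gives
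\[
\frac{|\Delta(S)|}{M'}\ge1-\zeta+\xi+\frac{\beta-0.6\xi-O(p)}k .
\]
On the other hand, the hypothesis and \eqref{eq:est1} with $\theta=1-\zeta+\xi$ give
\[
\frac{|\Delta(S)|}{M'}\le1-\zeta+\xi+\frac{\zeta-\xi+O(\eps^2+\delta+p)}k .
\]
Therefore
\begin{equation}\label{eq:beta}
(\beta-\zeta)+0.4\,\xi\le O(\eps^2+\delta+p).
\end{equation}

\noindent\emph{Sets missing inside $W$.} Let $g$ be the indicator of $\binom Wk\setminus S$, and use norms for the uniform probability measures. For $B\in\binom W{k-1}$, let $Ug(B)$ be the average of $g$ over the $k$--subsets of $W$ containing $B$. We use the standard spectral decomposition of the Johnson scheme. The operator $U^*U$ has eigenvalues $(1-\frac ik)(1-\frac i{w-k+1})$ for $0\le i\le k$. The eigenspace for $i=0$ consists of the constants, and the one for $i=1$ is spanned by the centred coordinate functions. Let $g_i$ be the components of $g$. Since $Ug=1$ outside $\Delta(S[W])$, we have $\eta\le\|Ug\|^2\le\zeta-\frac1k\sum_ii\|g_i\|^2$. Thus
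\[
\beta\ge2\zeta(1-\zeta)-\|g_1\|^2 .
\]

For $v\in W$, let $\zeta_v$ be the average of $g$ over the sets containing $v$. These numbers have mean $\zeta$, and $\zeta_v\le\frac12$ by the optimality of $W$. The family $\binom W{k-1}\setminus\Delta(S[W])$ has density at most $\zeta_v$ among the sets avoiding $v$, as one sees by adding $v$. The same holds among the sets containing $v$, by adding a random point. Hence $\zeta_v\ge\eta$. Projecting onto the coordinate functions gives
\[
\|g_1\|^2=\frac{k(w-1)}{w(w-k)}\sum_v(\zeta_v-\zeta)^2\le\frac k{w-k}\sum_v(\zeta_v-\eta)^2\le\frac{w\beta}{2(w-k)}\le0.6\,\beta .
\]
So $\beta\ge\frac54\zeta(1-\zeta)$. With \eqref{eq:beta} we obtain $\eps=O(\eps^2+\delta+p)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We may assume that $\delta+p$ is small compared with $\eps_0$. In the sequence of Theorem~\ref{thm:daykin} we have $\eps(S_\ell)\le\binom{n-1}{k-1}/m\le2p$. The sets moved by a compression share a point, so there are at most $|\Delta(S)|\le8pm$ of them. Hence $\eps(S_{i-1})\le\eps(S_i)+16p$. By downward induction on $i$, Lemma~\ref{lem:local} applies to every $S_i$, and in particular to $S_0=S$.
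\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:uniform}]
Put $\alpha=\delta^{1/(8\log\log(1/\delta))}$. If $p\le\alpha$, Theorem~\ref{thm:sparse} gives $\dist(S)=O(\alpha m)$, which suffices for small $\delta$.

If $p>\alpha$, apply \eqref{eq:main} with $h=\lceil k/100\rceil$. Then $4\le\rho\le100/p\le p^{-8}$. Since $\rho\le100/\alpha$, we have $\rho^{\log\log\rho+C}\le\delta^{-1/4}$ for small $\delta$. By \eqref{eq:p},
\[
n\exc(S)\le4\delta m,\qquad n\rho^{3h}\le k\,p^{-0.24k-25}=O(p^{-25}m^{1/2}).
\]
The hypothesis gives $1\le\delta\,\partial_k(m)/k\le\delta m$, so $m^{1/2}\le\delta^{1/2}m$. As $p^{-25}\le\alpha^{-25}=\delta^{-o(1)}$, we conclude that $\dist(S)\le\delta^{1/5}m$.
\end{proof}

\section{Nearly extremal families far from the colex}\label{sec:sharp}

All our lower bounds come from one family. For $n=j+r+3$, let
\[
R=\Big\{A\in\tbinom{[n]}{j+1}:A\text{ is disjoint from at least one of }\{1,2\},\{2,3\},\{3,4\}\Big\}.
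\]

\begin{proposition}\label{prop:R}
Let $\tau=j/(r+1)\ge16$, $r\ge2\log\log\tau$ and $Q=Q(j,r)$. Then $\dist(R)\ge Q$ and $\exc(R)\le\tau^{6-\log\log\tau}Q/j$.
\end{proposition}

\begin{proof}
Splitting according to the intersection with $\{2,3\}$, we find
\[
|R|=\tbinom{n-2}{j+1}+2Q,\qquad|\Delta(R)|=\tbinom{n-2}j+2\partial_j(Q).
\]
Since $2Q\le\binom{n-2}j$, Lemma~\ref{lem:num}(i) gives $\exc(R)=\sigma_j(Q,Q)$. For the same reason, a colex family of size $|R|$ uses at most $n-1$ points. Every point of $[n]$ has degree at least $Q$ in $R$, so $\dist(R)\ge Q$.

Now $\sigma_j(Q,Q)$ is the surplus of the configuration with $k=j$ and two balls of level $j$. We perform $t=\lfloor\log\log\tau\rfloor-1$ steps. After $s$ steps, let $w_s$ be the number of balls and $M_s$ the mass. The value of $k$ is then $k_s=j-u_s$, where $u_s=w_0+\dots+w_{s-1}$. No level exceeds $j$, so in the next step each ball produces fewer than $u_{s+1}$ balls. Hence $u_{s+2}\le u_{s+1}^2$. As $u_1=2$, we get $u_{s+1}\le2^{2^s}\le\sqrt\tau$ for $s\le t$. In this range $w_s<j/2\le k_s$, and
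\[
Q(k_s,r-s+1)\ge\Big(1-\frac{u_s(r+1)}{k_s}\Big)Q(j,r-s+1)\ge\frac\tau2Q(j,r-s)>\sqrt\tau\,Q(j,r-s)\ge M_s .
\]
So all the steps are permitted by Lemma~\ref{lem:step}(ii), and $M_t\le\tau^{1/2-t}Q$. Put $r'=r-t$, so that $r'+1\ge j/(2\tau)$. By Lemma~\ref{lem:num}(iv), the surplus is at most
\[
M_t\Big(\frac j{r'+1}-\frac{j-u_t}{r'+2}\Big)\le\frac{6\tau^2M_t}j\le\frac{\tau^{6-\log\log\tau}Q}j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Given $n,h$ with $\rho$ large, take $r=5h+2\lceil\log\log\rho\rceil$ and $j=n-r-3$. Then $j\ge n/2$ and $\rho/(20\log\log\rho)\le\tau\le\rho$, so $\tau^{\log\log\tau}\ge\rho^{\log\log\rho-O(1)}$. Proposition~\ref{prop:R} gives $\dist(R)\ge Q\ge n\rho^{\log\log\rho-O(1)}\exc(R)$. Also
\[
Q\ge\tau^r\ge\rho^{0.8r}\ge\rho^{4h+\log\log\rho}\ge n\rho^{\log\log\rho}\rho^{3h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:uniform}]
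Fix a large integer $\tau$, put $j=\tau(r+1)$, and let $r\to\infty$. Let $S$ be the first family of the dual of $(R,\Delta(R))$. It consists of the sets of size $k=r+3$ that contain none of $\{1,2\},\{2,3\},\{3,4\}$. Since $|\Delta(R)|\le\binom{n-1}j$, we have $m=|S|\ge\binom{n-1}k$. So a colex family of size $m$ contains a clique on $n-1$ points. These points include one of the three pairs, or a point outside $[n]$. Thus, for large $r$,
\[
\dist(S)\ge\tbinom{n-3}{k-2}\ge m/(2\tau^2).
\]

The dual pair has slack at most $\exc(R)$, and $\partial_k(t)\le\max(t,4^k)$ by Lemma~\ref{lem:num}(iv). So \eqref{eq:slack} gives $\exc(S)\le2\exc(R)+1+4^k$. For large $r$ we have $k/\partial_k(m)\le n/m$, $n\le2j$ and $m\ge\max(Q,\tau^k)$. Hence $S$ satisfies the hypotheses with $\delta=5\tau^{6-\log\log\tau}$. As $\tau\to\infty$, we have $\delta^{3/\log\log(1/\delta)}=\tau^{-3+o(1)}<1/(2\tau^2)$.
\end{proof}

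\section{The biased cube and proof of Theorem~\ref{thm:biased}}\label{sec:biased}

We may assume that $0<\mu_p(F)<1$. Let $F$ depend on the first $d$ coordinates, and put $q=1-p$ and $k=\lfloor qn\rfloor$, where $n\to\infty$. Encode $A\subseteq[n]$ by the indicator vector of its complement, and let $S_n$ be the family of $k$--sets whose code lies in $F$. Since $F$ is increasing, for large $n$ the shadow $\Delta(S_n)$ consists of the $(k-1)$--sets whose code lies in $F$. We first show that, along a subsequence,
\begin{equation}\label{eq:limit}
\frac{n\exc(S_n)}{\binom n{k-1}}\longrightarrow\Inf_p(F)-\Inf_p(L).
\end{equation}

A cylinder of length $\ell=a+b$ prescribing $a$ ones and $b$ zeros has density $\varphi_k=\binom{n-\ell}{k-b}/\binom nk$ among the $k$--sets. For fixed $a,b$ we have $\varphi_k\to p^aq^b$ and
\[
\frac{\varphi_{k-1}}{\varphi_k}=\frac{1-b/k}{1-a/(n-k+1)},\qquad\text{so}\qquad n(\varphi_{k-1}-\varphi_k)\to\frac{d}{dp}\,p^aq^b .
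\]
There is $\theta=\theta(p)<1$ such that $\varphi_k,\varphi_{k-1}\le\theta^\ell$ for all cylinders and all large $n$. Moreover $n|\varphi_{k-1}-\varphi_k|=O_p(\ell\theta^\ell)$ uniformly. This follows from the displayed ratio when $\ell\le pqn/2$, and is immediate otherwise.

Summing over the cylinders of $F$ and using the Margulis--Russo formula $\frac d{dp}\mu_p(F)=\Inf_p(F)$, we see that $n$ times the difference of the densities of $\Delta(S_n)$ and $S_n$ tends to $\Inf_p(F)$.

Now take the colex segment of size $|S_n|$, and read the points $n,n-1,\dots$ as the coordinates $1,2,\dots$. The terms of its $k$--binomial decomposition count disjoint cylinders, at most one of each length. The terms of $\partial_k(|S_n|)$ count the $(k-1)$--sets in the same cylinders. Pass to a subsequence along which the cylinders of each bounded length stabilize. The limiting cylinders form a lexicographic family, which has measure $\mu_p(F)$ by dominated convergence and so may be taken as $L$. The Margulis--Russo formula holds for its finite truncations. It passes to the limit, because the $i$--th influence of any lexicographic family is at most $\max(p,q)^{i-1}$. So for the colex segments, $n$ times the difference of densities tends to $\Inf_p(L)$. Subtracting gives \eqref{eq:limit}.

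Apply \eqref{eq:main} to $S_n$ with $h=\lceil n/(50\rho)\rceil$. Then $n/h\to50\rho$, and $n(n/h)^{3h}=o\big(\binom nk\big)$ as in the proof of Theorem~\ref{thm:uniform}. Since $\binom n{k-1}/\binom nk\to q/p\le\rho$, we obtain from \eqref{eq:limit} colex families $I_n$ with $|I_n|=|S_n|$ and
\[
\limsup\,|S_n\oplus I_n|\big/\tbinom nk\le\rho^{\log\log\rho+O(1)}\left(\Inf_p(F)-\Inf_p(L)\right).
\]
We may take $I_n$ on $[n]$, by replacing any other points with unused points of $[n]$. Pass to a further subsequence so that, for each $i$, the $i$--th largest point in the order of $I_n$ is eventually a fixed element of $[d]$, or eventually lies outside $[d]$. Relabel coordinate $i$ of $L$ by that element in the first case, and by $d+i$ in the second. Call the result $L'$. Truncating to cylinders of length at most $\ell$, and letting first $n$ and then $\ell$ tend to infinity, shows that $|S_n\oplus I_n|/\binom nk\to\mu_p(F\oplus L')$. This proves the inequality.

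For the last assertion, let $p$ be small and take $F=\{x:x_1x_2+x_2x_3+x_3x_4\ge1\}$. Then $S_n$ is the family $R$ of Section~\ref{sec:sharp}, with $\tau\to q/p$. By \eqref{eq:limit} and Proposition~\ref{prop:R}, $\Inf_p(F)-\Inf_p(L)\le\rho^{O(1)-\log\log\rho}$. Every relabelled lexicographic family $L'$ contains, or is contained in, some half-cube $\{x_i=1\}$. Hence $\mu_p(F\oplus L')\ge\min(pq^4,p^2q)\ge\rho^{-2}$. \qed

\end{document}
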